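# A short self-contained proof of the Pang–Wang mixed-norm estimates for circular averages

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the weighted mixed-norm estimates of Pang and Wang in their full range, without quoting any incidence bound, maximal theorem or local smoothing estimate. The main step is a short proof of the fractal form of Wolff's $L^3$ inequality for circles, with a logarithmic loss. It rests on one observation: in a suitable graph of near-tangencies, the points of tangency occur in cyclic order around every four-cycle.

## 1. Introduction

Let $B=\{x\in\mathbb R^2:|x|\le 1/4\}$, $I=[1,2]$ and $Z=B\times I$. We identify $z=(x,r)\in Z$ with the circle of centre $x$ and radius $r$. Let $\sigma$ be normalized arc length on $S^1$, and put
$$Af(x,r)=\int f(x-r\omega)\,d\sigma(\omega).$$
Let $A_\delta f(x,r)$ be the average of $f$ over the annulus $\{y:||y-x|-r|\le\delta\}$. For a measure $\mu$ on $\mathbb R^2$ or $\mathbb R^3$, and a measure $\nu$ on $\mathbb R^2$, write
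$$\langle\mu\rangle_\alpha=\sup_{z,\ 0<t\le1}t^{-\alpha}\mu(B(z,t)),\qquad \|F\|_{q,s}=\big\|\,\|F(x,\cdot)\|_{L^s(I)}\big\|_{L^q(B,\nu)}.$$

**Theorem A** (Pang–Wang [PW, Theorem 1.1]). *The estimate*
$$\|Af\|_{q,s}\le C_{\alpha,s}\langle\nu\rangle_\alpha^{1/q}\|f\|_{L^p(\mathbb R^2)}\tag{1}$$
*holds in each of the following cases:*

1. *$p=q=3$, $0<\alpha\le1$ and $1\le s<3/(1-\alpha)$;*
2. *$p=q=2$, $1<\alpha\le2$ and $1\le s<2/(2-\alpha)$.*

*Case 1 is essentially sharp: if $p=3$ and $0<\alpha\le 1$, then (1) requires $1/s\ge(1-\alpha)/3$ and $1/s+\alpha/q\ge1/3$.*

The hard part is the following inequality, which we also prove from scratch.

**Theorem B.** *For every measure $\mu$ on $Z$ and every $0<\delta<1$,*
$$\|A_\delta f\|_{L^3(\mu)}\le C\,(\log(2/\delta))^{8/3}\langle\mu\rangle_1^{1/3}\|f\|_3 .$$

### Previous work

As explained in [PW, §1.3], the estimates of D. and R. Oberlin [OO] give Case 1 for $\alpha<1/2$ and Case 2 for $\alpha\le3/2$. The only proof of the whole theorem that I know is that of [PW]. It uses:

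- a discretization based on a factoring lemma for Katz–Tao sets;
- a quoted circle tangency bound, and an adaptation of the two-ends argument of Pramanik, Yang and Zahl [PYZ];
- a discretized form of Mattila's slicing theorem, followed by a Córdoba argument;
- quoted high-frequency decay estimates from [CDK].

With loss $C_\varepsilon\delta^{-\varepsilon}$, Theorem B is known. Wolff [W97] proved it for families with one circle of each radius. The general case follows from [PYZ]; see [CDK]. Other proofs of Wolff's theorem use cuttings or polynomial partitioning together with induction on scales [W00, S, Z]. The proof in [PYZ] perturbs tangencies into lenses and applies a theorem of Marcus and Tardos [MT].

### What is new

The contribution is the proof, which simplifies three things.

1. **The tangency bound** (§§2–3). Near-tangencies are cyclically ordered on four-cycles, so a signed count of four-cycles cancels exactly. No cell decomposition, perturbation or lens theorem is needed.
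2. **The passage from tangencies to Theorem B** (§4). We sum over pairs of circles and apply Cauchy–Schwarz. There is no two-ends reduction, refinement or induction on scales, and the loss is an explicit power of a logarithm.
3. **The mixed norms** (§5). One application of Hölder's inequality turns a mixed norm into an $L^p(\mu)$ norm. Case 2 then follows from Plancherel's theorem and the Sobolev inequality. Schur's test supplies the decay needed in Case 1.

Several ideas are borrowed. Signed sums of squares were used for related graph problems in [PR, MT, JJMT]. The statement of Lemma 1 is a special case of an edge-ordered Turán bound in [G+], sharpened in [JJMT]; our stronger hypothesis is what permits a short proof. Random sampling is used as in [CS, W00]. The plan of counting tangencies at a coarse scale, and using $L^1$ and $L^2$ bounds inside each one, comes from [PYZ]. Lemma 5 is a variant of the usual linearization of maximal functions (compare [HKL]), and identity (12) is due to Liu [L].

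Section 6 records two complements, one of which doubles the upper limit on $s$ in Case 2.

We write $X\lesssim Y$ for $X\le CY$. Constants are absolute in §§2–4, and may depend on the exponents afterwards. We interpret $0/0$ as $0$.

## 2. A graph lemma

**Lemma 1.** *Let $G$ be a simple graph on $n\ge2$ vertices whose edges carry real labels, with adjacent edges labelled differently. Suppose that the consecutive labels on every four-cycle satisfy*
$$(u_1-u_2)(u_2-u_3)(u_3-u_4)(u_4-u_1)<0.\tag{2}$$
*Then $G$ has $O(n^{3/2}\log n)$ edges.*

*Proof.* Only the order of the labels matters, so assume they are integers in $[0,2^k)$, where $1\le k\lesssim\log n$.

A *wedge from $a$ to $b$* is a path $a,v,b$ whose first label is smaller than its second. Its *span* is the closed interval between the two labels. Two distinct wedges with the same pair of endpoints form a four-cycle, and (2) gives the following.

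- If they have the same direction ($u_1<u_2$, $u_4<u_3$), then $(u_2-u_3)(u_4-u_1)>0$. So their spans are **nested**.
- If they have opposite directions ($u_1<u_2$, $u_3<u_4$), then $(u_2-u_3)(u_4-u_1)<0$. So their spans are **disjoint**.

For a dyadic interval $D\subset[0,2^k)$, let $N_D(a,b)$ count the wedges from $a$ to $b$ with span in $D$. Put $P_D=\sum_{a,b}N_D(a,b)$ and $S_D=N_D-N_D^{\mathsf T}$. We claim that, in the Hilbert–Schmidt norm,
$$\|S_D\|^2=2P_D.\tag{3}$$
Indeed, $S_D(a,b)=\sum_v\operatorname{sgn}(u_{vb}-u_{av})$, summed over paths $a,v,b$ whose labels $u_{av},u_{vb}$ lie in $D$. Square and sum over $a\ne b$. The diagonal terms give $2P_D$. The other terms correspond to ordered four-cycles $(a,v,b,v')$ with labels in $D$, and equal $\operatorname{sgn}(u_2-u_1)\operatorname{sgn}(u_3-u_4)$. Rotating the cycle by one step changes this to $\operatorname{sgn}(u_3-u_2)\operatorname{sgn}(u_4-u_1)$, which is its negative by (2). So these terms cancel, proving (3).

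Let $D',D''$ be the halves of $D$. The matrix $M_D=N_D-N_{D'}-N_{D''}$ counts wedges with one label in each half. The spans of such wedges all meet, so $M_D$ and $M_D^{\mathsf T}$ have disjoint supports. By (3),
$$\sqrt2\,\|M_D\|=\|M_D-M_D^{\mathsf T}\|=\|S_D-S_{D'}-S_{D''}\|\le3\sqrt{2P_D}.$$

Write $N,P$ for $N_D,P_D$ when $D=[0,2^k)$. By nesting, the matrices $M_D$ of disjoint intervals have disjoint supports. Hence $\|\sum_{|D|=2^i}M_D\|^2\le9P$ for each $i$. Since $N=\sum_{i=1}^k\sum_{|D|=2^i}M_D$, Cauchy–Schwarz gives
$$P\le n\|N\|\le3kn\sqrt P .$$
Thus $\sum_v\binom{\deg v}2=P\le9k^2n^2$. By Cauchy–Schwarz again, $\sum_v\deg v\le n+\sqrt{2nP}\lesssim kn^{3/2}$. ∎

## 3. Counting tangencies

For $z=(x_1,x_2,r)\in Z$ and $|u|\le1/4$, let
$$\gamma_z(u)=x_2+\sqrt{r^2-(u-x_1)^2}.$$
There are constants $C_0$ and $0<c\le 1/4$ such that, on $U=[-c,c]$, every difference $g=\gamma_z-\gamma_w$ has the following properties.

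- **(G1)** Either $g$ is constant or it takes each value at most twice.
- **(G2)** $|g'|,|g''|,|g'''|\le C_0|z-w|$.
- **(G3)** If $|g(u)|+|g'(u)|\le c|z-w|$ for some $u\in U$, then $|g''|\ge c|z-w|$ on all of $U$.

Property (G1) holds because two distinct circles meet at most twice, and (G2) follows from smoothness. For (G3), recover the circle from $\gamma=\gamma_z$ by the formulas for the centre and radius of curvature:
$$x=(u,\gamma)+\frac{1+\gamma'^2}{\gamma''}(-\gamma',1),\qquad r=-\frac{(1+\gamma'^2)^{3/2}}{\gamma''}.$$
These are smooth functions of $(u,\gamma,\gamma',\gamma'')$ on $\{\gamma''<0\}$, hence Lipschitz on compact subsets. Therefore $|z-w|\lesssim|g(u)|+|g'(u)|+|g''(u)|$. Together with the bound on $g'''$, this gives (G3) for small $c$.

Fix $\Lambda=4+7C_0$. Given $t,\ell>0$, the *$(t,\ell)$-cells* are the sets
$$R=\{z\in Z:\ |\gamma_z(i_0\ell)-i_1t\ell^2|\le\Lambda t\ell^2,\ \ |\gamma_z'(i_0\ell)-i_2t\ell|\le\Lambda t\ell\},$$
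indexed by $(i_0,i_1,i_2)\in\mathbb Z^3$ with $i_0\ell\in U$. We call $u_R=i_0\ell$ the *base point* of $R$. Cells with different indices are counted separately. Each $z$ lies in $O(1+1/\ell)$ cells.

**Lemma 2.** *Let $V,W\subset Z$ have at most $n$ points each, with $\operatorname{dist}(V,W)\ge t$. Then $O(n^{3/2}\log 2n)$ of the $(t,\ell)$-cells meet both $V$ and $W$.*

*Proof.* We may assume $2\Lambda(\ell+\ell^2)\le c$, since otherwise only $O(n)$ cells meet $V$. Let $K>2\Lambda$ be a large absolute integer. It suffices to count cells whose indices lie in one class of $\mathbb Z^3/K\mathbb Z^3$. Two such cells with the same base point are disjoint. So if two of them share a point, their base points are at least $K\ell$ apart.

In each cell $R$ being counted, choose $z\in V$ and $w\in W$, and put $g_R=\gamma_z-\gamma_w$. Then
$$|g_R(u_R)|\le2\Lambda t\ell^2,\qquad|g_R'(u_R)|\le2\Lambda t\ell.\tag{4}$$
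By (G3), $|g_R''|\ge ct$ on $U$. By the symmetry between $V$ and $W$, it suffices to count the cells with $g_R''\ge ct$. For these, if $K$ is large enough, Taylor's theorem gives
$$g_R(u)>2\Lambda t\ell^2\quad\text{and}\quad(u-u_R)\,g_R'(u)>0\qquad\text{for }u\in U,\ |u-u_R|\ge K\ell/2.\tag{5}$$

Join each chosen pair $z,w$ by an edge labelled $u_R$. By (4) and (5), no pair is chosen twice. We obtain a simple bipartite graph on $V\cup W$ in which adjacent labels differ by at least $K\ell$. By Lemma 1, it remains to check (2).

Consider a four-cycle with consecutive labels $u_i$ and functions $g_i$. Each pair of opposite edges covers all four vertices, so
$$g_1+g_3=g_2+g_4.\tag{6}$$
Also $g_i(u_i)<g_j(u_i)$ for adjacent edges $i,j$, by (4) and (5). If (2) fails, the cyclic sequence of labels has exactly two ascents, which are either consecutive or not. After rotating or reversing the cycle, we are in one of two cases.

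*Case $u_1<u_2\le u_4<u_3$.* The function $g_1-g_2=g_4-g_3$ has signs $-,+,-,+$ at $u_1,u_2,u_4,u_3$. So it is nonconstant and has three zeros. But edges 1 and 2 share a vertex, so this function has the form $\gamma_z-\gamma_{z'}$. This contradicts (G1).

*Case $\max(u_1,u_3)<\min(u_2,u_4)$.* The gap between these two numbers is at least $K\ell$. At its midpoint, (5) gives $g_1',g_3'>0>g_2',g_4'$. This contradicts (6). ∎

Random sampling gives a version for measures.

**Lemma 3.** *Let $\lambda$ be a finite measure on $Z$, and let $Q,Q'$ be Borel sets at distance at least $t$. Put $m=\lambda(Q)+\lambda(Q')$, $a_R=\lambda(R\cap Q)$ and $b_R=\lambda(R\cap Q')$. Then, summing over all $(t,\ell)$-cells,*
$$\sum_R\frac{a_Rb_R}{\max(a_R,b_R)^{1/2}}\lesssim m^{3/2}\log^2(2+1/\ell).$$

*Proof.* Assume $m=1$ and $\lambda(Q),\lambda(Q')>0$. For $n=1,2,4,\dots$, let $\mathcal R_n$ consist of the cells with $1/(2n)<\max(a_R,b_R)\le1/n$.

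Draw $n$ points from each of $Q$ and $Q'$, independently, according to the normalized restrictions of $\lambda$. A cell $R\in\mathcal R_n$ meets both samples with probability at least
$$(1-e^{-na_R})(1-e^{-nb_R})\ge n^2a_Rb_R/4.$$
The number of cells meeting both samples is $O(n^{3/2}\log2n)$ by Lemma 2, and is trivially $O(n(1+1/\ell))$. Taking expectations gives
$$\sum_{R\in\mathcal R_n}\frac{a_Rb_R}{\max(a_R,b_R)^{1/2}}\lesssim\min\big(\log2n,\ n^{-1/2}(1+1/\ell)\big).$$
Sum over dyadic $n$, using the first bound for $n\le(1+1/\ell)^2$ and the second otherwise. ∎

## 4. Proof of Theorem B

Fix a dyadic $\delta\le1$ and a finite measure $\lambda$ on $Z$, and put $L=\log(2/\delta)$. Say that $z$ *passes through* $(u,y)\in U\times\mathbb R$ if $|\gamma_z(u)-y|\le\delta$. For a Borel set $E$ put
$$\rho_E(u,y)=\delta^{-1}\lambda\{z\in E\cap Z:\ z\text{ passes through }(u,y)\},\qquad\rho=\rho_Z .$$
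Let $\mathcal D_t$ be the set of half-open dyadic cubes of side $t$ that meet $Z$.

**Proposition 4.** *With $t$ ranging over dyadic numbers,*
$$\int_{U\times\mathbb R}\rho^{3/2}\lesssim L^3\sum_{\delta\le t\le1}\ \sum_{Q\in\mathcal D_t}t^{-1/2}\lambda(Q)^{3/2}.$$

*Proof.* **Step 1: sort pairs of circles by distance.** Two cubes *touch* if their closures meet. Call a pair $Q,Q'\in\mathcal D_t$

- *near* if $t=\delta$ and they touch;
- *far* if $\delta\le t\le1/2$ and they do not touch, but their parents do.

All cubes in $\mathcal D_1$ touch, so the products $Q\times Q'$ over near and far pairs cover $Z\times Z$. Hence $\rho^2\le\sum\rho_Q\rho_{Q'}$. Each cube belongs to $O(1)$ pairs. It therefore suffices to prove, for each pair, that
$$\int\frac{\rho_Q\rho_{Q'}}{\rho^{1/2}}\lesssim L^3t^{-1/2}m^{3/2},\qquad m=\lambda(Q)+\lambda(Q').\tag{7}$$

For a near pair the integrand is at most $\rho_Q\rho_{Q'}^{1/2}\le\rho_Q(m/\delta)^{1/2}$, and $\int\rho_Q\le m$. This gives (7). Now fix a far pair, so that $t\le|z-w|\le7t$ on $Q\times Q'$.

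**Step 2: sort by angle.** For circles $z\in Q$ and $w\in Q'$, put $g=\gamma_z-\gamma_w$. The *type of $(z,w)$ at $u$* is the dyadic number $\ell$ with
$$t\ell/2<|g'(u)|+\sqrt{\delta t}\le t\ell.$$
We have $\delta\le t\ell^2$, and $\ell\lesssim1$ by (G2). So there are $O(L)$ types, all at least $\sqrt\delta$.

Suppose $z$ and $w$ both pass through $(u,y)$ and have type $\ell$ at $u$. Then $|g(u)|\le2t\ell^2$ and $|g'(u)|\le t\ell$. Choose $u_0\in U\cap\ell\mathbb Z$ with $|u-u_0|\le\ell$. Since $|g''|\le7C_0t$,
$$|g(u_0)|\le(\Lambda-1)t\ell^2,\qquad|g'(u_0)|\le(\Lambda-1)t\ell.$$
Thus $z$ and $w$ lie in a common $(t,\ell)$-cell with base point $u_0$.

For a $(t,\ell)$-cell $R$ and $|u-u_R|\le\ell$, let $H_R(u,y)$ be $\delta^{-2}$ times the $\lambda\times\lambda$ measure of
$$\{(z,w)\in(R\cap Q)\times(R\cap Q'):\ z,w\text{ pass through }(u,y)\text{ and have type }\ell\text{ at }u\}.$$
Put $H_R=0$ for $|u-u_R|>\ell$. We have shown that
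$$\rho_Q\rho_{Q'}\le\sum_\ell\sum_RH_R.\tag{8}$$

**Step 3: estimate one cell.** Define $a_R,b_R$ as in Lemma 3. We claim that
$$\int H_R\lesssim\frac{a_Rb_R}{t\ell}.\tag{9}$$
Fix $(z,w)$, and let $E$ be the set of $u\in U$ at which $|u-u_R|\le\ell$, $|g(u)|\le2\delta$ and the type is $\ell$.

- If $t\ell^2\le16\delta$, then $|E|\le2\ell\le32\delta/(t\ell)$.
- Otherwise $|g'|>t\ell/4$ on $E$. By (G1) and a change of variables, $\int_E|g'|\le8\delta$. So again $|E|\le32\delta/(t\ell)$.

For each $u\in E$, the relevant $y$ lie in an interval of length $2\delta$. Fubini's theorem now gives (9).

By symmetry assume $a_R\le b_R$. We have $H_R\le\rho_{R\cap Q}\,\rho$, and the integral of $\rho_{R\cap Q}$ over the strip $|u-u_R|\le\ell$ is at most $4\ell a_R$. By Cauchy–Schwarz and (9),
$$\int\frac{H_R}{\rho^{1/2}}\le\int H_R^{1/2}\rho_{R\cap Q}^{1/2}\lesssim\Big(\frac{a_Rb_R}{t\ell}\Big)^{1/2}(\ell a_R)^{1/2}=t^{-1/2}\frac{a_Rb_R}{\max(a_R,b_R)^{1/2}}.$$
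Sum over $R$ by Lemma 3, and then over the $O(L)$ types. By (8), this proves (7). ∎

*Proof of Theorem B.* Assume $f\ge0$ and $\langle\mu\rangle_1=1$. For $\delta\gtrsim1$ the result follows from Hölder's inequality, so we may take $\delta\le1/4$, and dyadic after rounding up.

All the annuli lie in $\{1/2\le|y|\le3\}$, which is covered by $O(1)$ rotations of $U\times[1/4,\infty)$ about the origin. Such rotations preserve $Z$ and $\langle\mu\rangle_1$. We may therefore assume that $f$ is supported in $U\times[1/4,\infty)$.

A point $(u,y)$ of this set that lies in the annulus of $z$ satisfies $y=x_2+\sqrt{r'^2-(u-x_1)^2}$ for some $r'$ with $|r'-r|\le\delta$. Hence $|y-\gamma_z(u)|\le2\delta$.

Let $h\ge0$ with $\int h^{3/2}d\mu=1$, and form $\rho$ from $\lambda=h\mu$ at scale $2\delta$. Then
$$\int(A_\delta f)\,h\,d\mu\lesssim\int f\rho\le\|f\|_3\|\rho\|_{3/2}.$$
For $Q\in\mathcal D_t$ we have $\mu(Q)\le t$, so Hölder's inequality gives $t^{-1/2}\lambda(Q)^{3/2}\le\int_Qh^{3/2}d\mu$. Proposition 4 then gives $\int\rho^{3/2}\lesssim L^4$. The theorem follows by duality. ∎

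## 5. Proof of Theorem A

Assume that $\nu$ is supported in $B$ and that $\langle\nu\rangle_\alpha\le1$. By Hölder's inequality on $I$, we may assume $s\ge p$.

We may also assume $f\in C_c^\infty$. Indeed, polar coordinates give $\|Af(x,\cdot)\|_{L^p(I)}\le\|f\|_p$ for every $x$. So if $f_k\to f$ in $L^p$, then $\|Af(x,\cdot)\|_{L^s(I)}\le\liminf\|Af_k(x,\cdot)\|_{L^s(I)}$ for every $x$, and Fatou's lemma applies.

**Lemma 5.** *Let $p\le s<\infty$ and let $F$ be continuous on $Z$. There is a measure $\mu$ on $Z$ with $\langle\mu\rangle_{\alpha+p/s}\le2$ and $\|F\|_{p,s}=\|F\|_{L^p(\mu)}$.*

*Proof.* Take $d\mu=k(x,r)\,dr\,d\nu(x)$, where
$$k(x,r)=\big(|F(x,r)|/\|F(x,\cdot)\|_{L^s(I)}\big)^{s-p},$$
and $k=1$ if $s=p$. The equality of norms is immediate. Hölder's inequality gives $\int_{I'}k\,dr\le|I'|^{p/s}$ for every interval $I'\subset I$. So a ball of radius $t\le1$ has measure at most $t^\alpha(2t)^{p/s}$. ∎

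Choose $\phi\in C_c^\infty(B(0,1/2))$ with $\int\phi=1$. Put $\phi_j=4^j\phi(2^j\cdot)$, $\psi_0=\phi$, and $\psi_j=\phi_j-\phi_{j-1}$ for $j\ge1$. Then
$$Af=\sum_{j\ge0}F_j,\qquad F_j=A(f*\psi_j),$$
with uniform convergence. Since $\|F_0\|_\infty\lesssim\|f\|_p$, we need only treat $j\ge1$.

The function $\psi_j$ is $O(4^j)$ and supported in $B(0,2^{-j})$. Its Fourier transform is a dilate of a fixed Schwartz function vanishing at $0$. Therefore
$$|F_j|\lesssim A_{2^{-j}}|f|\ \text{ on }Z,\qquad|\xi|^b|\widehat{\psi_j}(\xi)|\lesssim_b2^{jb}\quad(b\ge-1).\tag{10}$$
We also use the classical facts that $\widehat\sigma(\xi)=J_0(2\pi|\xi|)$, and that the Bessel function $J_0(\tau)$ and each of its derivatives are $O((1+\tau)^{-1/2})$.

### Case 2

Here $\beta=\alpha+2/s>2$. The Fourier transform of $F_j(\cdot,r)$ is $J_0(2\pi r|\xi|)\widehat{\psi_j}\widehat f$. For any derivative $\partial^\kappa$ in $(x,r)$, Plancherel's theorem and (10) give
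$$\|\partial^\kappa F_j\|_{L^2(\mathbb R^2\times[1,3])}\lesssim2^{j(|\kappa|-1/2)}\|f\|_2.$$
Put $\delta=2^{-j}$. Apply Lemma 5, and then the Sobolev embedding $H^2\subset L^\infty$ on each cube of side $\delta$:
$$\|F_j\|_{2,s}^2\lesssim\delta^\beta\sum_{Q\in\mathcal D_\delta}\sup_Q|F_j|^2\lesssim\delta^{\beta}\sum_{|\kappa|\le2}\delta^{2|\kappa|-3}\|\partial^\kappa F_j\|^2_{L^2(\mathbb R^2\times[1,3])}\lesssim\delta^{\beta-2}\|f\|_2^2.$$
Taking square roots and summing over $j$ proves Case 2.

### Case 1

Fix $s_1$ with $3\le s<s_1<3/(1-\alpha)$. Then $\alpha+3/s_1>1$, so Lemma 5, (10) and Theorem B give
$$\|F_j\|_{3,s_1}\lesssim j^{8/3}\|f\|_3.\tag{11}$$
It remains to find some exponential decay for $\|F_j\|_{3,3}$.

Define $T_\tau:L^2(\sigma)\to L^2(\nu)$ by $T_\tau g(x)=\int e^{2\pi i\tau x\cdot\omega}g(\omega)\,d\sigma(\omega)$. For fixed $x$, the function $y\mapsto Af(x,|y|)$ is the average of $f(x+\cdot)$ over rotations. Rotations commute with the Fourier transform, so Plancherel's theorem gives
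$$\int_0^\infty|Af(x,r)|^2\,r\,dr=\int_0^\infty\big|T_\tau[\widehat f(\tau\,\cdot)](x)\big|^2\,\tau\,d\tau.\tag{12}$$
Integrating against $\nu$, we obtain
$$\|Af\|_{2,2}^2\le\int_{\mathbb R^2}\|T_{|\xi|}\|^2\,|\widehat f(\xi)|^2\,d\xi.\tag{13}$$

The kernel of $T_\tau T_\tau^*$ is $J_0(2\pi\tau|x-x'|)$, which is $O((\tau|x-x'|)^{-\alpha/2})$ because $\alpha\le1$. The ball condition gives $\sup_x\int|x-x'|^{-\alpha/2}d\nu(x')\lesssim1$. By Schur's test, $\|T_\tau\|\lesssim\tau^{-\alpha/4}$.

Hence (10) and (13) give $\|F_j\|_{2,2}\lesssim2^{-j\alpha/4}\|f\|_2$. Also $\|F_j\|_\infty\lesssim\|f\|_\infty$, so by the Riesz–Thorin theorem
$$\|F_j\|_{3,3}\lesssim2^{-j\alpha/6}\|f\|_3.$$
Write $1/s=\theta/3+(1-\theta)/s_1$, where $0<\theta\le1$. By Hölder's inequality and (11),
$$\|F_j\|_{3,s}\le\|F_j\|_{3,3}^\theta\|F_j\|_{3,s_1}^{1-\theta}\lesssim j^{8/3}2^{-j\theta\alpha/6}\|f\|_3.$$
Summing over $j$ proves Case 1.

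### Sharpness

We use the examples of [PW]. Let $0<\alpha\le1$, let $\delta$ be small, and let $N$ be an integer with $1\le N\le\delta^{-\alpha}/8$. Put $c_i=(i\delta^\alpha,0)$ for $0\le i<N$, and
$$d\nu=\delta^{\alpha-2}\sum_i\mathbf 1_{B(c_i,\delta)}\,dx.$$
A disc of radius $t$ has measure $O(\delta^{\alpha-2}t^2)$ if $t\le\delta$, and $O(\delta^\alpha+t)$ if $t\ge\delta$. So $\langle\nu\rangle_\alpha\lesssim1$.

Let $f$ be the indicator of $\bigcup_i\{y:||y-c_i|-1|\le3\delta\}$. Then $Af=1$ on $\operatorname{supp}\nu\times[1,1+\delta]$. Thus (1) with $p=3$ implies
$$(N\delta^\alpha)^{1/q}\delta^{1/s}\lesssim(N\delta)^{1/3}.$$
Let $\delta\to0$. The choice $N=1$ gives $1/s+\alpha/q\ge1/3$, and the choice $N\approx\delta^{-\alpha}$ gives $1/s\ge(1-\alpha)/3$. This completes the proof of Theorem A. ∎

## 6. Two complements

Nothing in this section was used above.

### The discretized endpoint

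Theorem 1.2 of [PW] asserts (1) for $A_\delta$, with a factor $C_\varepsilon\delta^{-\varepsilon}$, up to and including the endpoint $s_0=3/(1-\alpha)$ or $s_0=2/(2-\alpha)$. This follows from Theorem A.

We may assume $\delta\le1/10$. Put $\tilde f=|f|*\delta^{-2}\mathbf 1_{B(0,3\delta)}$, so that $\|\tilde f\|_p\lesssim\|f\|_p$. Then $|A_\delta f(x,r)|\lesssim A\tilde f(x,r')$ whenever $r,r'\in I$ and $|r-r'|\le\delta$. Averaging over $r'$ and applying Young's inequality gives
$$\|A_\delta f\|_{p,s_0}\lesssim\delta^{1/s_0-1/s}\|A\tilde f\|_{p,s}\qquad(1\le s<s_0).$$
Choose $s$ with $1/s-1/s_0\le\varepsilon$ and apply Theorem A.

### The sharp range in Case 2

If one is willing to quote a deep result, (13) gives more than Theorem A. The result is Wolff's theorem on circular means [W99]: for $1\le a<2$, $\varepsilon>0$, $\tau\ge1$ and a positive measure $\lambda$ on the unit disc,
$$\int|\widehat\lambda(\tau\omega)|^2d\sigma(\omega)\le C_{a,\varepsilon}\,\tau^{-a/2+\varepsilon}\iint|x-x'|^{-a}\,d\lambda(x)\,d\lambda(x').$$
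Liu [L] combined this with (12) to study pinned distances. Adding the Sobolev inequality in $r$ gives the following.

**Proposition 6.** *For $p=q=2$ and $1<\alpha\le2$, estimate (1) holds for all $1\le s<4/(2-\alpha)$.*

This is the range conjectured in [PW] for $p=q=2$. It is sharp up to the endpoint by [PW, Proposition 1.3].

*Proof.* Use the reductions and notation of §5. Choose $b$ with $0\le 1/2-1/s<b<\alpha/4$.

For $1\le a<\alpha$ and $\lambda=h\nu$ with $h\ge0$, Schur's test bounds the double integral above by $C\|h\|_{L^2(\nu)}^2$. Since $T_\tau^*h(\omega)=\widehat{h\nu}(\tau\omega)$, Wolff's theorem gives $\|T_\tau\|\lesssim\tau^{-b}$ for $\tau\ge1$. The same bound is trivial for $\tau\le1$.

Applying Plancherel's theorem to the gradient of $y\mapsto Af(x,|y|)$ gives (13) for $\partial_rAf$, with an extra factor $4\pi^2|\xi|^2$. Hence, with $\delta=2^{-j}$,
$$\|F_j\|_{2,2}+\delta\|\partial_rF_j\|_{2,2}\lesssim\delta^b\|f\|_2.$$
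For functions on $I$ we have $\|F\|_\infty^2\le\|F\|_2^2+2\|F\|_2\|F'\|_2$, and therefore $\|F\|_s\lesssim\delta^{1/s-1/2}(\|F\|_2+\delta\|F'\|_2)$. So $\|F_j\|_{2,s}\lesssim\delta^{b+1/s-1/2}\|f\|_2$, which is summable in $j$. ∎
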